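\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Compact 3-free Coxeter polytopes]{On the dimension of compact 3-free hyperbolic Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51F15, 52B11}

\begin{document}

\begin{abstract}
A compact hyperbolic Coxeter polytope is $3$-free if its diagram has no Lann\'er subdiagram of order greater than $2$. We prove that such polytopes have dimension at most $10$, which improves Alexandrov's bound of $12$.

We also construct a compact $3$-free Coxeter polytope in $\HH^5$. It is combinatorially the product of a hexagon and three segments, so a compact Coxeter product of four polytopes need not be a cube.
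\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter polytope} in $\HH^d$ is a convex polytope with dihedral angles of the form $\pi/m$, where $m\ge2$ is an integer. Compact examples are known up to dimension $8$ (\cite{B92}). Vinberg showed that their dimension is at most $29$ (\cite{V84}), and a recent preprint of Kolpakov lowers this to $17$ (\cite{K26b}). More can be said when the combinatorics of the polytope is restricted, and this paper deals with one such restriction.

\subsection{An upper bound for 3-free polytopes}

A polytope is \emph{$3$-free} if any pairwise intersecting facets have a common point. For a compact hyperbolic Coxeter polytope this means that all its Lann\'er subdiagrams have order $2$. The class contains the compact right-angled polytopes, for which $d\le4$ (\cite{PV05}), and the compact Coxeter cubes, for which $d\le5$ (\cite{JT18}). For the whole class Burcroff proved that $d\le13$ (\cite{Bur22}). Alexandrov improved this to $d\le12$ (\cite[Theorem~C]{Ale22}), which is the best bound known to us; see also the overview in \cite{GZ26}.

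\begin{maintheorem}\label{thm:A}
Every compact $3$-free hyperbolic Coxeter polytope has dimension at most $10$. In other words, for $d\ge11$ the diagram of a compact Coxeter polytope in $\HH^d$ has a Lann\'er subdiagram of order at least $3$.
\end{maintheorem}

The proofs in \cite{Bur22,Ale22} count quadrilateral faces by means of Nikulin's inequality. We argue instead at a single extremal vertex. The use of a face farthest from an interior point goes back to Nikulin (\cite{N81}); see also \cite{Bog20,K26a}. The closest work is \cite{K26b}. There Kolpakov takes the farthest vertex and decomposes a tangent vector of length less than $1$ along the components of the vertex diagram.

We use the same decomposition at a different vertex. Ours maximises the hyperbolic cosine of the distance \emph{multiplied by a power of the determinant of the vertex diagram}. With this weight, large components can be estimated from the adjacent vertices alone. We do not rely on the results of \cite{K26b}.

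\subsection{A product of four polytopes}

By \cite[Theorem~B]{Ale22}, a compact hyperbolic Coxeter polytope that is a product of at least four simplices is a cube. Our second result shows that this fails for arbitrary factors.

\begin{maintheorem}\label{thm:B}
There is a compact Coxeter polytope in $\HH^5$, with dihedral angles $\pi/2$ and $\pi/3$, that is combinatorially the product of a hexagon and three segments. In particular, it is $3$-free.
\end{maintheorem}

Thus the largest dimension of a compact $3$-free Coxeter polytope lies between $5$ and $10$. We do not determine it: the dimensions $6,\dots,10$ remain open.

\section{Preliminaries}

\subsection{Hyperbolic Coxeter polytopes}

We realise $\HH^d$ as a sheet of the hyperboloid $(x,x)=-1$ in $\mathbb R^{d,1}$ and identify each facet with its outward unit normal. The nodes of the \emph{Coxeter diagram} are the facets. Distinct nodes $s,s'$ have the \emph{weight} $-(s,s')$, and they are \emph{joined} if the weight is not zero. An edge is \emph{simple} if its weight is $1/2$ and \emph{dashed} if its weight exceeds $1$. The determinant and the signature of a diagram are those of its Gram matrix. A diagram is \emph{elliptic} if this matrix is positive definite.

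\begin{proposition}[{\cite[\S3]{V85}}]\label{prop:faces}
A compact hyperbolic Coxeter polytope is simple. A set of its facets has a common point if and only if the corresponding subdiagram is elliptic. The weight of two facets equals $\cos(\pi/m)$ if they meet at the angle $\pi/m$, and exceeds $1$ if they are disjoint.
\end{proposition}

In particular, every non-zero weight is at least $1/2$. The minimal non-elliptic subdiagrams of the diagram of such a polytope are its \emph{Lann\'er subdiagrams}.

\begin{proposition}[{\cite[Theorem~2.1 and Proposition~4.2]{V85}}]\label{prop:existence}
Let $S$ be a connected Coxeter diagram whose Gram matrix has exactly $d$ positive eigenvalues and one negative eigenvalue. Suppose that the poset of elliptic subdiagrams of $S$ is anti-isomorphic to the poset of non-empty faces of a convex Euclidean $d$-polytope. Then $S$ is the diagram of a compact Coxeter polytope in $\HH^d$ of the same combinatorial type.
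\end{proposition}

\subsection{Elliptic diagrams}\label{sec:elliptic}

The connected elliptic diagrams are $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, and the dihedral diagrams $G_2^{(m)}$. So an elliptic diagram is a forest with all degrees at most $3$, and it has no subgraph $\widetilde D_5$ or $\widetilde E_6$.

We call the components $A_1$ and $A_2$, and their nodes, \emph{small}. All other components are \emph{large}. The node of a component $A_1$ is \emph{isolated}.

Let $G=(g_{ij})$ be the Gram matrix of an elliptic diagram $S$. Then $G^{-1}=\sum_{k\ge0}(I-G)^k$. Hence the entries of $G^{-1}$ are non-negative, vanish between different components, and do not decrease when nodes are added or weights are increased. The \emph{local determinant} at the $i$-th node $s_i$ is
\[
\alpha_i=\frac{\det S}{\det(S\setminus s_i)}=\frac1{(G^{-1})_{ii}}.
\]
We need the following standard values.
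\begin{itemize}
\item In $A_n$ we have $\alpha_i=\frac{n+1}{2i(n+1-i)}$.
\item In $B_n$ and $D_n$, numbered from the free end of the tail, $\alpha_i=\frac1{2i}$ for $i\le n-1$ and $i\le n-2$, respectively.
\item In $G_2^{(m)}$ we have $\alpha_i=\sin^2(\pi/m)$.
\item Each of $H_3$, $H_4$, $F_4$, $E_6$ has a node with $\alpha_i\le\frac1{10}$, and each of $E_7$, $E_8$ has a node with $\alpha_i\le\frac1{24}$.
\end{itemize}
Comparison with $A_3$ and $B_2$ shows that $\alpha_i\le2/3$ for every node of a large component.

\section{Proof of Theorem A}

Let $P\subset\HH^d$ be a compact $3$-free Coxeter polytope. All decimals below denote exact rational numbers.

\subsection{The extremal vertex}

For a vertex $q$ of $P$ let $\delta(q)$ be the determinant of the diagram of the facets containing $q$. Fix an interior point $O$ of $P$ and choose a vertex $p$ that maximises
\[
\delta(q)^{2/7}\cosh\operatorname{dist}(O,q).
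\]
Write $O=D(p+\xi)$, where $D>0$ and $\xi\in p^\perp$. Then
\begin{equation}\label{eq:budget}
|\xi|^2=1-D^{-2}<1 .
\end{equation}
We will show that $|\xi|^2\ge1$ if $d\ge11$.

Let $q=p\cosh L+\nu\sinh L$ be another vertex, where $L>0$ and $\nu\in p^\perp$ is a unit vector. Since $-(O,q)=D(\cosh L-(\xi,\nu)\sinh L)$, the choice of $p$ gives
\begin{equation}\label{eq:max}
(\xi,\nu)\ge\frac{\cosh L-r}{\sinh L},\qquad r=\left(\frac{\delta(p)}{\delta(q)}\right)^{2/7}.
\end{equation}
For a fixed $r\ge1$ the right-hand side increases with $L$.

Let $s_1,\dots,s_d$ be the facets containing $p$. Denote their diagram by $S$, its Gram matrix by $G$, and its local determinants by $\alpha_i$. We often refer to the node $s_i$ by its index. Define $v_i\in p^\perp$ by $(v_i,s_i)=-1$ and $(v_i,s_j)=0$ for $j\ne i$. These vectors point along the edges at $p$, and their Gram matrix is $G^{-1}$. Put
\[
\zeta_i=(\xi,v_i),\qquad x_i=\sqrt{\alpha_i}\,\zeta_i .
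\]
These numbers are non-negative because $\xi$ is a non-negative combination of the $v_j$.

For a component $C$ of $S$ let $\xi_C$ be the projection of $\xi=-\sum\zeta_is_i$ to the span of $C$. Then
\begin{equation}\label{eq:components}
|\xi|^2=\sum_C|\xi_C|^2,\qquad |\xi_C|^2=\sum_{i,j\in C}g_{ij}\zeta_i\zeta_j,\qquad |\xi_C|^2\ge x_i^2\quad(i\in C).
\end{equation}

The edge in the direction $v_i$ ends at a vertex $p_i$, which lies on a new facet $s_i'$. The facets $s_1,\dots,s_d,s_i'$ have no common point, and $s_i'$ meets every $s_j$ with $j\ne i$. As $P$ is $3$-free, $s_i$ and $s_i'$ are disjoint. In particular, the facets $s_i'$ are distinct. We have
\begin{equation}\label{eq:neighbour}
s_i'=t_ip+\rho_iv_i+a_i,\qquad a_i=\sum_{k\ne i}c_{ik}v_k,
\end{equation}
where $t_i=-(s_i',p)>0$, $\rho_i=-(s_i',s_i)>1$, and $c_{ik}=-(s_i',s_k)\ge0$.

\begin{lemma}\label{lem:t}
We have $t_it_j\ge1/2$ for $i\ne j$. At most six indices satisfy $t_i\le1$.
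\end{lemma}

\begin{proof}
The vector $u_i=s_i+s_i'$ satisfies $(u_i,u_i)=2-2\rho_i<0$ and $(u_i,p)<0$. Hence $W_{ij}=-(u_i,u_j)$ is positive. It is the sum of the four weights between the pairs $\{s_i,s_i'\}$ and $\{s_j,s_j'\}$, so $W_{ij}\ge1/2$. Since $(u_i,s_k)\le0$ for all $k$, the vector $u_i-t_ip$ is a non-negative combination of the $v_k$. Therefore
\[
t_it_j-W_{ij}=(u_i-t_ip,\,u_j-t_jp)\ge0,
\]
which proves the first claim.

The second claim is proved by a graph argument in the spirit of \cite{JT18}. Suppose that $t_i\le1$ for seven indices. Then $W_{ij}\le1$ for any two of them, so facets from different pairs meet. As $P$ is $3$-free, any nodes from distinct pairs form an elliptic diagram.

Choose one edge between every two of the seven pairs, and discard all other edges. We get a graph with $14$ nodes and $21$ edges. The neighbours of a node lie in distinct pairs, so every degree is at most $3$, and hence equals $3$. Write $\bar a$ for the partner of a node $a$.

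Let $a$ be any node, with neighbours $b_1,b_2,b_3$. No two of the $b_i$ are adjacent. Each $b_i$ is adjacent to some $\bar b_j$, since otherwise the neighbours of $a$ and of $b_i$ lie in six distinct pairs and span a subgraph $\widetilde D_5$. There is only one edge between two pairs. So, after renumbering, the edges between the pairs of $b_1,b_2,b_3$ are $b_1\bar b_2$, $b_2\bar b_3$, and $b_3\bar b_1$. In particular,
\begin{itemize}
\item[$(*)$] if distinct nodes $b,c$ have a common neighbour, then $b\bar c$ or $\bar bc$ is an edge.
\end{itemize}

The third neighbour $c_i$ of $b_i$ lies in one of the three remaining pairs, and $a$ has no neighbour in these pairs. By $(*)$, applied to $a$ and $c_i$, the node $c_i$ is adjacent to $\bar a$. The $c_i$ are distinct, since otherwise we get a $4$-cycle on nodes from distinct pairs. Being neighbours of $\bar a$, they lie in distinct pairs. So $a$, the $b_i$, and the $c_i$ span a subgraph $\widetilde E_6$ of an elliptic diagram, a contradiction.
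\end{proof}

Call a pair $(k,K)$ of positive numbers \emph{admissible} if $k^3K^4\ge3^34^4/7^7$. We will use the admissible pairs
\begin{equation}\label{eq:pairs}
\begin{gathered}
(0.4,\,0.602),\quad(\tfrac13,\,0.69),\quad(0.25,\,0.857),\quad(0.2,\,1.013),\\
(0.5,\,0.51),\quad(0.56,\,0.468).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:edge}
Put $\beta_i=\delta(p_i)/\det(S\setminus s_i)$. Then
\begin{equation}\label{eq:edge}
t_ix_i\ge\sqrt{t_i^2+\beta_i}-\alpha_i^{2/7}\beta_i^{3/14}.
\end{equation}
For every admissible pair $(k,K)$ we have
\begin{align}
\sqrt{x_i^2+k^2}&\ge1-K\alpha_i,\label{eq:alpha}\\
x_i&\ge\sqrt{1-k^2}-K\sqrt{\alpha_i}/t_i.\label{eq:tbound}
\end{align}
\end{lemma}

\begin{proof}
We omit the index $i$ and let $\nu=\sqrt\alpha\,v$ be the unit vector along the edge. The plane spanned by $p$ and $\nu$ is the orthogonal complement of $S\setminus s$. The projection of $s'$ to this plane is $tp+h\nu$, where $h=(s',\nu)\ge\rho/\sqrt\alpha>1/\sqrt\alpha$ by \eqref{eq:neighbour}. Its scalar square is $h^2-t^2=\beta$. So the other end of the edge is $(hp+t\nu)/\sqrt\beta$, and \eqref{eq:max} with $r=(\alpha/\beta)^{2/7}$ gives \eqref{eq:edge}.

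By the weighted inequality of arithmetic and geometric means, $\alpha^{2/7}\beta^{3/14}\le K\sqrt\alpha+k\sqrt\beta$. Hence
\[
h-K\sqrt\alpha\le tx+k\sqrt\beta .
\]
The right-hand side is at most $h\sqrt{x^2+k^2}$, and division by $h$ gives \eqref{eq:alpha}. Substituting $h\ge t\sqrt{1-k^2}+k\sqrt\beta$ on the left gives \eqref{eq:tbound}.
\end{proof}

\subsection{Large components}

Define the numbers $M_n$ as follows.
\[
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&\ge11\\\hline
M_n&0.32&0.36&0.50&0.61&0.71&0.79&0.868&0.93&0.973&1
\end{array}
\]

\begin{lemma}\label{lem:large}
If some large components of $S$ have $n\ge2$ nodes in total, then the sum of $|\xi_C|^2$ over them is at least $M_n$.
\end{lemma}

\begin{proof}
Since $M_i+M_j\ge M_{i+j}$, it suffices to consider one component $C$. We use \eqref{eq:alpha} in the form
\begin{equation}\label{eq:square}
x_i^2\ge(1-K\alpha_i)^2-k^2.
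\end{equation}
The first four pairs in \eqref{eq:pairs} are used for $\alpha_i$ in $(\frac25,1)$, $(\frac16,\frac25]$, $[\frac1{12},\frac16]$, and $(0,\frac1{12})$, respectively. A bound obtained for one value of $\alpha_i$ also holds for all smaller values.

For $\alpha_i\le\frac12$, $\frac1{10}$, and $\frac1{24}$ we get $x_i^2\ge0.32$, $0.77$, and $0.877$, respectively. By \eqref{eq:components} this settles the types $G_2^{(m)}$, $H_3$, $H_4$, $F_4$, $E_6$, $E_7$, and $E_8$.

For the other types put $Q(z_1,\dots,z_l)=\sum_{i=1}^l(z_i-z_{i-1})^2$, where $z_0=0$. If the differences $z_i-z_{i-1}$ are non-negative and non-increasing, then all partial derivatives of $Q$ at $z$ are non-negative. By convexity, $Q(z')\ge Q(z)$ whenever $z'\ge z$ coordinatewise.

Let $C=A_n$. Put $\zeta_0=\zeta_{n+1}=0$. For $2l\le n+1$ we have
\[
|\xi_C|^2=\frac12\sum_{i=0}^n(\zeta_{i+1}-\zeta_i)^2\ge\frac12Q(\zeta_1,\dots,\zeta_l)+\frac12Q(\zeta_n,\dots,\zeta_{n+1-l}).
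\]
Table~\ref{tab:A} lists the lower bounds $z_i$ for $\zeta_i$ and $\zeta_{n+1-i}$ given by \eqref{eq:square}. The last row holds for all $n\ge11$ because $\alpha_i$ decreases with $n$. In each row $|\xi_C|^2\ge Q(z)\ge M_n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
$n$&$\alpha_1,\alpha_2,\dots$&$z_1,z_2,\dots$&$Q(z)$\\\hline
3&$\frac23,\frac12$&0.54, 0.81&0.3645\\
4&$\frac58,\frac5{12}$&0.60, 0.98&0.5044\\
5&$\frac35,\frac38,\frac13$&0.64, 1.08, 1.20&0.6176\\
6&$\frac7{12},\frac7{20},\frac7{24}$&0.66, 1.15, 1.34&0.7118\\
7&$\frac47,\frac13,\frac4{15}$&0.68, 1.20, 1.44&0.7904\\
8&$\frac9{16},\frac9{28},\frac14,\frac9{40}$&0.70, 1.24, 1.51, 1.63&0.8689\\
9&$\frac59,\frac5{16},\frac5{21},\frac5{24}$&0.71, 1.27, 1.57, 1.72&0.9302\\
10&$\frac{11}{20},\frac{11}{36},\frac{11}{48},\frac{11}{56},\frac{11}{60}$&0.72, 1.29, 1.61, 1.79, 1.88&0.9862\\
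11&$\frac6{11},\frac3{10},\frac29,\frac3{16}$&0.73, 1.31, 1.65, 1.85&1.0249
\end{tabular}
\medskip
\caption{Components of type $A_n$}\label{tab:A}
\end{table}

Let $C=B_{l+1}$ or $C=D_{l+2}$, where $l\ge2$. The difference $|\xi_C|^2-\frac12Q(\zeta_1,\dots,\zeta_l)$ equals $(\zeta_{l+1}-\zeta_l/\sqrt2)^2$ in the first case and $(\zeta_{l+1}-\zeta_l/2)^2+(\zeta_{l+2}-\zeta_l/2)^2$ in the second. As $\zeta_i=\sqrt{2i}\,x_i$, we get
\[
|\xi_C|^2\ge Q(x_1,\sqrt2\,x_2,\dots,\sqrt l\,x_l).
\]
By \eqref{eq:square}, the numbers $\sqrt i\,x_i$ with $i\le\min(l,9)$ are bounded below by the entries of
\begin{equation}\label{eq:D}
z=(0.57,\ 1.07,\ 1.42,\ 1.71,\ 1.96,\ 2.19,\ 2.39,\ 2.58,\ 2.76).
\end{equation}
For $l=2,\dots,9$ the values of $Q(z_1,\dots,z_l)$ are
\[
0.5749,\quad0.6974,\quad0.7815,\quad0.844,\quad0.8969,\quad0.9369,\quad0.973,\quad1.0054.
\]
Each of them is at least $M_{l+2}$, and the last one also covers $l>9$.
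\end{proof}

\subsection{Small components}

Put $e_i=x_i^2$ for an isolated node and $e_i=\frac23x_i^2$ for a node of a component $A_2$. For such a component $C=\{i,j\}$ we have
\[
|\xi_C|^2=\tfrac43(x_i^2-x_ix_j+x_j^2)\ge e_i+e_j.
\]
So the small components contribute at least $\sum e_i$ to $|\xi|^2$. The pair $(0.4,0.602)$ in \eqref{eq:square} gives
\begin{equation}\label{eq:A2}
e_i\ge0.093\quad\text{for every node of a component }A_2 .
\end{equation}

If $i$ is isolated, then $v_i$ is a unit vector orthogonal to all the other $v_k$. So $\beta_i=\rho_i^2-t_i^2=1-|a_i|^2$. If $j$ is another isolated node and $w_{ij}=-(s_i',s_j')$, then \eqref{eq:neighbour} gives
\begin{equation}\label{eq:product}
t_it_j=w_{ij}+\rho_jc_{ij}+\rho_ic_{ji}+(a_i,a_j).
\end{equation}
All the terms are non-negative. At least one of the weights $w_{ij},c_{ij},c_{ji}$ is non-zero, because their sum is $W_{ij}$.

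For an isolated node we have two estimates:
\begin{align}
x_i&\ge0.828-0.468/t_i,\label{eq:iso1}\\
x_i&\ge\varphi(t_i)\quad\text{if }t_i\le0.8,\qquad\text{where }\varphi(t)=\frac{1-(1-t^2)^{3/14}}t.\label{eq:iso2}
\end{align}
The first follows from \eqref{eq:tbound} with the pair $(0.56,0.468)$. For the second, write \eqref{eq:edge} as $t_ix_i\ge\rho_i-(\rho_i^2-t_i^2)^{3/14}$. The right-hand side increases with $\rho_i\ge1$, since $\rho_i^2-t_i^2\ge0.36\rho_i^2$ and $0.36^{11/14}>3/7$.

The power series of $\varphi$ has non-negative coefficients, so $\varphi$ is increasing. Evaluating the two estimates, we obtain the following bounds for an isolated node.
\begin{equation}\label{eq:values}
\begin{array}{c|ccccc}
t_i\ge&0.588&0.67&\sqrt{5/8}&0.8&0.85\\\hline
e_i\ge&0.021&0.031&0.057&0.059&0.076
\end{array}
\end{equation}
Finally, \eqref{eq:iso1} for $A_1$, and \eqref{eq:tbound} with the pair $(0.5,0.51)$ for $A_2$, give
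\begin{equation}\label{eq:long}
e_i\ge0.12\quad\text{for every small node with }t_i>1.
\end{equation}

\begin{lemma}\label{lem:two}
Let $i$ and $j$ be distinct isolated nodes.
\begin{enumerate}
\item We have $e_i+e_j\ge0.076$.
\item If $t_it_j\ge3/4$ or $w_{ij}\ne0$, then $e_i+e_j\ge0.164$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $t_i\le t_j$.

(1) Recall that $t_it_j\ge1/2$. If $t_j\le0.8$, the Cauchy--Schwarz inequality applied to the series of $\varphi$ gives
\[
e_i+e_j\ge2\varphi(t_i)\varphi(t_j)\ge2\varphi(1/\sqrt2)^2>0.076.
\]
If $0.8<t_j<0.85$, then $t_i>0.588$, and \eqref{eq:values} gives $e_i+e_j\ge0.08$. If $t_j\ge0.85$, then $e_j\ge0.076$.

(2) First let $t_it_j\ge3/4$. Put $u=2t_j/\sqrt3\ge1$, $A=0.828$, and $B=0.541$. By \eqref{eq:iso1}, $x_i\ge A-Bu$ and $x_j\ge A-B/u$. If $u\le A/B$, then, as $2B>A$,
\[
e_i+e_j\ge\bigl(B(u+u^{-1})-A\bigr)^2+A^2-2B^2\ge2(A-B)^2>0.164 .
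\]
At $u=A/B$ the bound for $x_i$ vanishes, so for larger $u$ the bound for $x_j$ alone suffices.

Now let $t_it_j<3/4$ and $w=w_{ij}\ne0$. By \eqref{eq:product}, $w<3/4$ and $c_{ij}=c_{ji}=0$. The facets $s_i'$, $s_j'$, and $s_k$ with $k\ne i,j$ meet pairwise, so they define a vertex $q$. Its diagram is a forest, so $s_i'$ and $s_j'$ are not joined to the same component of $S$. Hence $(a_i,a_j)=0$, $t_it_j=w$, and
\[
\Delta:=\delta(q)/\delta(p)=\beta_i\beta_j-w^2\in(0,\tfrac34].
\]
The vertex $q$ is proportional to $p+(t_i/\rho_i)v_i+(t_j/\rho_j)v_j$. Its distance $L$ from $p$ therefore satisfies $\cosh L=\rho_i\rho_j/\sqrt\Delta$. Moreover,
\[
\rho_i\rho_j\ge t_it_j+\sqrt{\beta_i\beta_j}=w+\sqrt{w^2+\Delta}\ge R:=\tfrac12+\sqrt{\tfrac14+\Delta}.
\]
Here $1<R\le3/2$ and $\Delta=R^2-R$. By \eqref{eq:max} and the monotonicity in $L$,
\[
\sqrt{e_i+e_j}\ge\frac{R-(R^2-R)^{3/14}}{\sqrt R}.
\]
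The function $R-0.41\sqrt R-R^{3/14}(R-1)^{3/14}$ is convex. At $R=5/4$ its value exceeds $0.012$ and its derivative lies between $0$ and $0.02$. So it is positive for $R>1$, and $e_i+e_j>0.41^2>0.164$.
\end{proof}

\begin{lemma}\label{lem:isolated}
The sum of the $e_i$ over any three isolated nodes is at least $0.133$. The sum over any $l\ge4$ isolated nodes is at least $0.076+0.082(l-2)$.
\end{lemma}

\begin{proof}
Call a pair of isolated nodes \emph{deficient} if $e_i+e_j<0.164$. For such a pair $t_it_j<3/4$ and $w_{ij}=0$. By \eqref{eq:product}, exactly one of $c_{ij},c_{ji}$ is non-zero, and $(a_i,a_j)<1/4$. The last inequality shows that $s_i'$ and $s_j'$ are not joined to a common node of $S$.

Draw an arrow $i\to j$ when $c_{ij}\ne0$. A set in which all pairs are deficient becomes a tournament with all in-degrees at most $1$. So it has at most three nodes, and three such nodes form an oriented cycle.

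Let $l\ge4$, and number the nodes so that $e_1\le\dots\le e_l$. Some pair among the first four is not deficient. Hence $e_3+e_4\ge0.164$ and $e_i\ge0.082$ for $i\ge4$. Together with Lemma~\ref{lem:two}(1) this proves the second claim.

For the first claim we may assume that all three pairs are deficient and that the arrows are $i\to i+1$, with indices modulo $3$. By Lemma~\ref{lem:two}(1) it suffices to find one node with $e_i\ge0.057$. By \eqref{eq:values} we may thus assume that $t_i^2<5/8$ for all three nodes.

Now \eqref{eq:product} forces $c_{i,i+1}=1/2$. So $a_i=\frac12v_{i+1}+b_i$, where $b_i$ involves only nodes outside the triple, and
\[
t_i^2=\rho_i^2-\tfrac34+|b_i|^2 .
\]
Hence $|b_i|^2<3/8$. If $v_k$ occurs in $b_i$, then $|b_i|^2\ge1/(4\alpha_k)$, so $\alpha_k>2/3$ and $k$ is small. For nodes $k,k'$ of one small component we have $(v_k,v_{k'})\ge2/3$. Therefore $(a_i,a_{i+1})=(b_i,b_{i+1})$ is either $0$ or at least $1/6$. The latter would give $t_it_{i+1}>2/3$, so
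\[
t_it_{i+1}=\rho_{i+1}/2 .
\]

If $b_i\ne0$, then $t_i^2\ge\rho_i^2-\frac12>\rho_i^2/2$. By the last equation this cannot hold for both $i$ and $i+1$. So at least two of the $b_i$ vanish. These two nodes have $\beta_i=3/4$, and one of them has $t_i^2\ge1/2$. For this node \eqref{eq:edge} and the monotonicity in \eqref{eq:max} give
\[
e_i\ge2\bigl(\sqrt{5/4}-(3/4)^{3/14}\bigr)^2>0.063.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
The sum of the $e_i$ over any $m\ge2$ small nodes is at least $N_m$, where
\begin{gather*}
N_2=0.076,\qquad N_3=0.133,\qquad N_4=0.226,\qquad N_5=0.319,\\
N_m=0.404+0.12(m-6)\quad\text{for }m\ge6.
\end{gather*}
\end{lemma}

\begin{proof}
Let $m\le6$, and suppose that $l$ of the nodes are isolated. By Lemmas~\ref{lem:two} and~\ref{lem:isolated} they contribute at least $0$, $0.076$, $0.133$, or $0.076+0.082(l-2)$ for $l\le1$, $l=2$, $l=3$, or $l\ge4$, respectively. The other nodes contribute at least $0.093(m-l)$ by \eqref{eq:A2}. The minimum of the total over $l$ is $N_m$.

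For $m>6$, Lemma~\ref{lem:t} allows us to choose six of the nodes so that all the others have $t_i>1$. It remains to apply \eqref{eq:long}.
\end{proof}

\subsection{End of the proof}

Suppose that $d\ge11$. Let $m$ be the number of small nodes of $S$. The large components have $n=d-m\ge11-m$ nodes in total, and $n\ne1$. We show that \eqref{eq:budget} fails in every case.

\subsubsection{Case $m\ne1$}

If $m=0$, then $|\xi|^2\ge1$ by Lemma~\ref{lem:large}. If $m\ge11$, then $|\xi|^2\ge N_{11}=1.004$. If $m=10$, then $|\xi|^2\ge N_{10}+M_2>1$. For the other values, $|\xi|^2\ge N_m+M_{11-m}>1$, as the table shows.
\[
\begin{array}{c|cccccccc}
m&2&3&4&5&6&7&8&9\\\hline
N_m&0.076&0.133&0.226&0.319&0.404&0.524&0.644&0.764\\
M_{11-m}&0.93&0.868&0.79&0.71&0.61&0.50&0.36&0.32
\end{array}
\]

\subsubsection{Case $m=1$}

By Lemma~\ref{lem:large} we may assume that $n=10$. Since $M_i+M_{10-i}>1$ for $2\le i\le8$, we may also assume that there is only one large component $C$. The proof of that lemma gives $|\xi_C|^2>1$ for $B_{10}$. There remain $A_{10}$, with $|\xi_C|^2\ge0.986$, and $D_{10}$, with $|\xi_C|^2\ge0.973$. Give the isolated node the index $0$.

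If $a_0\ne0$, then $t_0^2>|a_0|^2\ge5/11$, because $\alpha_k\le11/20$ for all $k\in C$. By \eqref{eq:values}, $e_0\ge0.031$, and hence $|\xi|^2>1$.

Let $a_0=0$. Then $\beta_0=1$, and \eqref{eq:edge} gives $x_0\ge(\sqrt{1+t_0^2}-1)/t_0$. For $i\in C$ we have $t_i\ge1/(2t_0)$, so \eqref{eq:tbound} with the pair $(0.4,0.602)$ gives
\[
x_i\ge0.916-1.204\sqrt{\alpha_i}\,t_0 .
\]
We use this to raise the first entry $z_1$ in Table~\ref{tab:A} or in \eqref{eq:D}. In each case the differences of $z$ remain non-increasing.
\begin{enumerate}
\item If $t_0\ge0.34$, then $e_0>0.027$.
\item If $0.25\le t_0<0.34$, then $e_0>0.015$. For $D_{10}$ we may take $z_1=0.625$, so $|\xi_C|^2\ge0.986$ for both types.
\item If $t_0<0.25$, we may take $z_1=0.7$ for $D_{10}$ and $z_1=0.93$ for $A_{10}$. This gives $|\xi_C|^2>1$.
\end{enumerate}
In all three cases $|\xi|^2=|\xi_C|^2+e_0>1$. This completes the proof of Theorem~\ref{thm:A}.\qed

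\section{Proof of Theorem B}

Let $\rho=(1+\sqrt{13})/4$, so that $\rho>1$ and $\rho^2=\rho/2+3/4$. Consider the diagram $\Sigma$ with twelve nodes $a_i,b_i$ ($i\in\mathbb Z/3$) and $y_j$ ($j\in\mathbb Z/6$), and the following edges:
\begin{itemize}
\item dashed edges $a_ib_i$ and $y_jy_{j+2}$ of weight $\rho$;
\item dashed edges $y_jy_{j+3}$ of weight $\rho+1$;
\item simple edges $a_ib_{i+1}$;
\item simple edges $a_iy_j$ for all $i$ and odd $j$, and $b_iy_j$ for all $i$ and even $j$.
\end{itemize}

A maximal subdiagram without dashed edges consists of one node from each pair $\{a_i,b_i\}$ and two consecutive nodes $y_j,y_{j+1}$. It has type $D_4+A_1$ if it contains all the $a_i$ or all the $b_i$, and type $A_5$ otherwise. So a subdiagram of $\Sigma$ is elliptic exactly when it has no dashed edge. The poset of these subdiagrams is anti-isomorphic to the poset of non-empty faces of the product of a hexagon and three segments.

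It remains to find the signature of the Gram form on $\mathbb R^{12}$. Divide the nodes into four triples: the $a_i$, the $b_i$, the odd $y_j$, and the even $y_j$. Let $a,b,y,y'$ be the sums of these triples. Then $\mathbb R^{12}$ is the orthogonal sum of the following four subspaces.
\begin{enumerate}
\item The combinations of the $a_i$ and $b_i$ with zero sum of coefficients in each triple. For each primitive cube root of unity $\omega$, the form has a Hermitian $2\times2$ block with diagonal entries $1$ and off-diagonal entry $-(\rho+\omega/2)$. Since $|\rho+\omega/2|^2=\rho^2-\rho/2+1/4=1$, the form is positive semidefinite of rank $2$.

\item The combinations of the $y_j$ with zero sum of coefficients in each triple. Pairing $y_j$ with $y_{j+3}$, we get two blocks $(1+\rho)\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. The form is positive semidefinite of rank $2$.

\item The span of $a-b$ and $y-y'$. Its Gram matrix
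\[
6\begin{pmatrix}3/2+\rho&-3/2\\-3/2&2-\rho\end{pmatrix}
\]
has zero determinant and positive trace.

\item The span of $a+b$ and $y+y'$. Its Gram matrix
\[
6\begin{pmatrix}1/2-\rho&-3/2\\-3/2&-3\rho\end{pmatrix}
\]
has zero determinant and negative trace.
\end{enumerate}
Thus the Gram matrix of $\Sigma$ has five positive eigenvalues and one negative eigenvalue. Theorem~\ref{thm:B} follows from Proposition~\ref{prop:existence}.\qed

\begin{thebibliography}{Bog20}

\bibitem[Ale22]{Ale22}
S.~Alexandrov, \emph{Lann\'er diagrams and combinatorial properties of compact hyperbolic Coxeter polytopes}, arXiv:2203.07248.

\bibitem[Bog20]{Bog20}
N.~Bogachev, \emph{From geometry to arithmetic of compact hyperbolic Coxeter polytopes}, arXiv:2003.11944.

\bibitem[Bug92]{B92}
V.~O. Bugaenko, \emph{Arithmetic crystallographic groups generated by reflections, and reflective hyperbolic lattices}, Adv. Soviet Math. \textbf{8} (1992), 33--55.

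\bibitem[Bur22]{Bur22}
A.~Burcroff, \emph{Near classification of compact hyperbolic Coxeter $d$-polytopes with $d+4$ facets and related dimension bounds}, arXiv:2201.03437.

\bibitem[GZ26]{GZ26}
L.~Guo and F.~Zheng, \emph{Dimension bounds for finite-volume hyperbolic Coxeter polytopes}, arXiv:2611.01795.

\bibitem[JT18]{JT18}
M.~Jacquemet and S.~T. Tschantz, \emph{All hyperbolic Coxeter $n$-cubes}, J. Combin. Theory Ser.~A \textbf{158} (2018), 387--406.

\bibitem[Kol26a]{K26a}
A.~Kolpakov, \emph{Sharp dimension bounds for right-angled hyperbolic polytopes}, arXiv:2610.38900.

\bibitem[Kol26b]{K26b}
A.~Kolpakov, \emph{Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes}, arXiv:2611.31913.

\bibitem[Nik81]{N81}
V.~V. Nikulin, \emph{On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 113--142.

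\bibitem[PV05]{PV05}
L.~Potyagailo and E.~Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem[Vin84]{V84}
E.~B. Vinberg, \emph{The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 68--102.

\bibitem[Vin85]{V85}
E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
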